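\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\pr}{\operatorname{pr}}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\BR}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\Fo}{\mathfrak o}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\Fu}{\mathfrak u}

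\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The tempered Ginzburg-Rallis model]{A short proof of the multiplicity one theorem for the tempered Ginzburg-Rallis model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan proved that the Ginzburg-Rallis multiplicities of a tempered representation of $\GL_6(F)$ and of its transfer to $\GL_3(D)$ add up to one, for $F$ $p$-adic or real. We give a short proof that uses no local trace formula, no Plancherel theory, and no a priori bound on the multiplicities. In the $p$-adic case, the multiplicity is the difference of two dimensions, attached to a vertex and an edge of the tree of $\mathrm{PGL}_2$.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{Main results}
Let $F$ be a finite extension of $\mathbb Q_p$ or the field $\BR$, and let $D$ be the quaternion division algebra over $F$. The two Ginzburg-Rallis models \cite{GR00} can be described at once. Let $A$ be $M_2(F)$ or $D$, and put $G=\GL_3(A)$. Let $U\subset G$ be the upper triangular unipotent subgroup, let $H_0=A^\times$ be the group of scalar matrices, and put $H=H_0\ltimes U$. A nontrivial additive character $\psi$ of $F$ and a unitary character $\chi$ of $F^\times$ define characters $\xi$ and $\omega$ of $H$ by
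\[
\xi(hu)=\psi(\tr u_{12}+\tr u_{23}),\qquad \omega(hu)=\chi(\Nrd h)\qquad(h\in H_0,\ u\in U).
\]
Here $\tr$ and $\Nrd$ are the reduced trace and norm. For a representation $\pi$ of $G$ with central character $\chi^2$, set
\[
m(\pi)=\dim\Hom_H(\pi,\omega\xi).
\]
Over $\BR$, representations are of Casselman-Wallach type and linear forms are continuous. We prove the following theorem of Wan \cite[Theorem 1.2]{Wan16}.

\begin{thm}\label{main}
Let $\pi$ be an irreducible tempered representation of $\GL_6(F)$ with central character $\chi^2$. Let $\pi_D$ be its Jacquet-Langlands transfer to $\GL_3(D)$, with $\pi_D=0$ when there is no transfer. Then
\[
m(\pi)+m(\pi_D)=1.
\]
\end{thm}

This identity was conjectured by Jiang \cite{J08} for all generic $\pi$. The bound $m\le 1$ is proved in \cite{N06,JSZ11,JLX23}. Wan treated supercuspidal representations in \cite{Wan15} and tempered ones in \cite{Wan16}, adapting the work of Waldspurger \cite{W10,W12} and Beuzart-Plessis \cite{B15}. His proof, the only one we know of, computes $m(\pi)$ from a local relative trace formula. The geometric side of that formula occupies the memoir \cite{Wan15}. The spectral side needs a Cartan decomposition, a series of estimates on $H\backslash G$, the Plancherel formula and Arthur's local trace formula. Further trace formulas are needed for the models of the Levi subgroups.

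We use none of this, and we do not use the bound $m\le1$. The proof has three steps.
\begin{enumerate}
\item For representations induced from $\GL_2^3$, a calculation with three orbits reduces the theorem to Prasad's theorem on trilinear forms. This settles the case $F=\BR$.
\item For $p$-adic $F$, we attach finite-dimensional subspaces of the twisted Jacquet module $\pi_{U,\xi}$ to the vertices and edges of the tree of $\mathrm{PGL}_2(F)$. A telescoping sum shows that $m(\pi)$ is a difference of two dimensions. So it is the value of the character of $\pi$ on an explicit test function, and likewise for $m(\pi_D)$.
\item In $m(\pi)+m(\pi_D)$ the contributions away from the identity cancel. The contribution of the identity is never computed: we remove it by subtracting from $\pi$ a combination of four representations covered by step (1).
\end{enumerate}

The second result of \cite{Wan16}, which is the case $\chi=1$ of the next theorem, follows at once.

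\begin{thm}\label{eps}
Let $\pi$ be as in Theorem \ref{main}, with Langlands parameter $\phi$. If $F$ is $p$-adic, assume that $\pi$ is neither a discrete series nor induced from a discrete series of $\GL_4(F)\times\GL_2(F)$. Then $\epsilon(\frac12,\wedge^3\phi\otimes\chi^{-1})$ is $1$ if $m(\pi)=1$, and is $-1$ if $m(\pi)=0$.
\end{thm}

\subsection{Organization of the paper and remarks on the proofs}
Section 2 lists the results that we quote. Section 3 is step (1). For $p$-adic $F$ and split $A$ this orbit calculation was made by X.~Wang \cite{Wang26}. We arrange it so that it also covers $\BR$, using Schwartz homology \cite{CS21} in the manner of \cite{ST22}.

Section 4 studies the twisted Jacquet module. The compact open subgroups used there are variants of those of Howe \cite{H74}, Rodier \cite{Rod75} and M\oe glin-Waldspurger \cite{MW87}, and the inner product is the regularized integral of \cite{W12}. The key point is Lemma \ref{support}, which compares the subgroups at two arbitrary vertices. It makes the inner product explicit, and so replaces the analytic estimates.

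Section 5 is step (2), together with the computation of traces at regular elements. The telescoping sum is modelled on the resolutions of \cite{SS97,MS10} and the projector of \cite{BKV16}. The idea that Waldspurger's integral formula is an Euler-Poincar\'e characteristic is due to Prasad \cite{P18}; see \cite{CF23,Ch23} for the vanishing of higher Ext groups in related models. Section 6 is step (3). The cancellation through the Jacquet-Langlands character identity is the same as in \cite{Wan15,Wan16}.

\section{Preliminaries}

\subsection{Notation and conventions}
Put $\Fg=M_3(A)$, identified with its dual by the form $\tr(XY)$. Let $\Fp,\bar\Fp$ be the upper and lower triangular subalgebras, $\Fu,\bar\Fu$ their nilradicals, and $\bar P$ the lower triangular subgroup of $G$. For a subgroup $\Lambda\subset A$ we write $\Fu(\Lambda)=\Fu\cap M_3(\Lambda)$, and similarly for the other subalgebras. Let $f\in\Fg$ have $1$ in the places $(2,1)$ and $(3,2)$, and $0$ elsewhere. Then $\xi(u)=\psi(\tr fu)$ for $u\in U$. For $h\in H_0$ put $X^h=h^{-1}Xh$. If $W=(w_{ij})\in\Fu$, then
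\[
fW^h-Wf=\begin{pmatrix}-w_{12}&-w_{13}&0\\0&w_{12}^h-w_{23}&w_{13}^h\\0&0&w_{23}^h\end{pmatrix}.
\]
Hence, if $h$ normalizes $\Lambda$,
\begin{equation}\label{triang}
fW^h-Wf\in M_3(\Lambda)\iff W\in\Fu(\Lambda).
\end{equation}

Induction is normalized, $\delta_B$ is the modulus of the adjoint action of a group $B$ on its Lie algebra, and $\Av$ denotes the average over a compact group. Homology means smooth homology if $F$ is $p$-adic and Schwartz homology if $F=\BR$. The latter is relative Lie algebra homology \cite[Theorem 7.7]{CS21}, so the Hochschild-Serre spectral sequence is available in both cases.

\subsection{Results over all local fields}\label{quoteA}
\begin{enumerate}
\item[(A)] The irreducible tempered representations of $\GL_6(F)$ are those induced from discrete series of Levi subgroups $\prod\GL_{n_i}(F)$, and they are generic. If all $n_i$ are even, $\pi_D$ is induced from the transfers of these discrete series. Otherwise $\pi_D=0$. For $p$-adic $F$, the characters satisfy $\Theta_\pi(g)=-\Theta_{\pi_D}(g')$ whenever $g,g'$ are regular semisimple with the same reduced characteristic polynomial \cite{DKV84}.

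\item[(B)] Let $\pi_0=\tau_1\otimes\tau_2\otimes\tau_3$ be an irreducible tempered representation of $(A^\times)^3$ on which the diagonal $F^\times$ acts by $\chi^2$. Put $m(\pi_0)=\dim\Hom_{H_0}(\pi_0,\omega)$. For $A=M_2(F)$ one has $m(\pi_0)+m(\pi_{0,D})=1$, and $\epsilon(\frac12,\tau_1\times\tau_2\times\tau_3\otimes\chi^{-1})=2m(\pi_0)-1$ \cite{P90,L01,P07}.\footnote{Over $\BR$ one may use either Harish-Chandra modules or continuous forms. When a form exists, a continuous one is given by the Rankin-Selberg integral if some $\tau_j$ is a principal series, and otherwise by projecting the tensor product of two of the $\tau_j$ onto a discrete summand.}

\item[(C)] Let $\tau$ be an irreducible tempered representation of $\GL_2(F)$ and $N$ the upper unipotent subgroup. Then $H_i(N,\tau)=0$ for $i>0$, and $H_0(N,\tau)$ is finite-dimensional. The exponents of $\diag(c,1)$ on $H_0(N,\tau)$ have absolute value $|c|^s$ with $s\ge\frac12$. This is Casselman's criterion, combined over $\BR$ with his comparison theorem \cite{HT98}.

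\item[(D)] Suppose that the unimodular group $H$ has finitely many orbits on a flag variety $Y$, and that $Hy_0$ is open. Let $\mathcal E$ be an equivariant bundle on $Y$ (a tempered Fr\'echet bundle if $F=\BR$). For $y\in Y$, let $H_y$ be its stabilizer and $\CN_y$ the conormal space to its orbit, and put
\[
\CM_{y,k}=\mathcal E_y\otimes\delta_{H_y}^{-1}\otimes\Sym^k\CN_y .
\]
Here $k\ge0$ if $F=\BR$, and $k=0$ if $F$ is $p$-adic. Suppose that $H_*(H_y,\CM_{y,k})=0$ for all $k$ and all $y\notin Hy_0$. Then the space of $H$-invariant forms on the smooth sections of $\mathcal E$ is isomorphic to the space of $H_{y_0}$-invariant forms on $\CM_{y_0,0}$. For $p$-adic $F$ this is Shapiro's lemma applied to the filtration by orbits. For $F=\BR$ it is Shapiro's lemma and automatic extension \cite[Theorems 1.11, 1.12 and the consequence following them]{CS21}.
\end{enumerate}

\subsection{Results over $p$-adic fields}\label{quoteB}
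\begin{enumerate}
\item[(E)] Characters are locally integrable functions. For semisimple $h$ and small $X$ in the Lie algebra of its centralizer, $\Theta_\pi(h\exp X)=\sum_{\CO}c_{\CO}\hat\mu_{\CO}(X)$. Here $\CO$ runs over the nilpotent orbits of that Lie algebra, and $\mu_{\CO}$ is the invariant measure on $\CO$ \cite{HC99}.

\item[(F)] For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $6$, let $I_\lambda$ be induced from the trivial representation of $\prod\GL_{\lambda_i}(F)$. Near $1$, the character of an irreducible representation $\pi$ of $\GL_6(F)$ is $\sum c_\lambda\Theta_{I_\lambda}$, and $c_{(1^6)}=1$ if $\pi$ is generic. These expansions are compatible with parabolic induction. See \cite{H74,Rod75}, or the introduction of \cite{HV23}.

\item[(G)] The matrix coefficients of a tempered representation are $O(\Xi)$, where $\Xi$ is Harish-Chandra's function. On the contracting chamber of a minimal parabolic subgroup, $\Xi$ is bounded by the square root of the modulus character times a power of the logarithmic norm \cite{W03}.

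\item[(H)] Let $K_x,K_e\subset\mathrm{PGL}_2(F)$ be the stabilizers of a vertex and of an edge of the tree. Let $\sgn$ be the character by which $K_e$ acts on the orientation of $e$. If $\Phi$ is a locally constant class function supported on regular semisimple elements, then
\[
\Av_{K_x}\Phi-\Av_{K_e}(\sgn\cdot\Phi)=\frac12\sum_E\ \Av_{h\in E^\times/F^\times}|N_{E/F}(1-\bar h/h)|\,\Phi(h),
\]
where $E$ runs over the quadratic extensions of $F$. This is \cite[Theorem 2]{K88} with Weyl's integration formula. By Weyl's formula again, the right side also computes the average of a class function on $D^\times/F^\times$.
\end{enumerate}

\section{Parabolic induction and the archimedean case}

\begin{prop}\label{ind}
Let $\pi_0$ be as in {\rm(B)}, for either choice of $A$, and let $\pi=\Ind_{\bar P}^G\pi_0$. Then $m(\pi)=m(\pi_0)$.
\end{prop}

\begin{proof}
The group $G$ acts on $\BE_1\oplus\BE_2\oplus\BE_3$, where each $\BE_i$ is a copy of $F^2$ or of $D$. A point of $Y=G/\bar P$ is a flag $y=(\CF_1\subset\CF_2)$. Let $Q_y$ be its stabilizer in $G$, and $N_y$ the unipotent radical of $Q_y$. We apply (D) to the bundle with fibres $\pi_0\otimes\delta_{Q_y}^{1/2}\otimes(\omega\xi)^{-1}$.

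Let $\CF_j^i\subset\BE_i$ be the subspace that $\CF_j$ induces on the $i$-th graded piece of the flag preserved by $U$. After moving $y$ by $U$, we may assume $\CF_j=\bigoplus_i\CF_j^i$. These data involve at most three lines of $F^2$, so $H$ has finitely many orbits. The point $y_0=(\BE_3\subset\BE_2\oplus\BE_3)$ has open orbit and stabilizer $H_0$, and $\CM_{y_0,0}=\pi_0\otimes\omega^{-1}$. It remains to prove that $H_*(H_y,\CM_{y,k})=0$ for the other orbits.

The normal subgroup $U\cap N_y$ of $H_y$ acts trivially on $\pi_0$ and unipotently on $\Sym^k\CN_y$. So the homology vanishes unless $\xi$ is trivial on $U\cap N_y$. In that case $f\in(\Fu\cap\Fn_y)^\perp=\Fp+\Fq_y$. Thus some element of $f+\Fp$ preserves the flag, which gives
\[
\CF_j^1\subset\CF_j^2\subset\CF_j^3\qquad(j=1,2).
\]
If $A=D$, this forces $y=y_0$. If $A=M_2(F)$, the dimensions are $(0,0,2)$ or $(0,1,1)$ for $j=1$, and $(0,2,2)$ or $(1,1,2)$ for $j=2$. All the lines that occur coincide. Choose a basis $a,b$ of $F^2$ with $a$ on this line. Let $a_i,b_i$ be its copy in $\BE_i$, and let $\gamma(c)=\diag(c,1)\in H_0$. Three orbits are left:
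\[
\begin{array}{ccc|c|c}
\CF_1&\CF_2/\CF_1&F^6/\CF_2&\delta_{Q_y}(\gamma(c))&\delta_{H_y}(\gamma(c))\\ \hline
a_2,a_3&b_2,b_3&a_1,b_1&|c|^4&|c|^2\\
a_3,b_3&a_1,a_2&b_1,b_2&|c|^4&|c|^2\\
a_2,a_3&a_1,b_3&b_1,b_2&|c|^8&|c|^4
\end{array}
\]
In each case $H_y$ is the product of the upper Borel subgroup of $H_0$ and $U\cap Q_y$. The last two columns come from counting the maps $b_l\mapsto a_i$ and $a_i\mapsto b_l$, which have $\gamma$-weights $1$ and $-1$. We read off three facts.
\begin{itemize}
\item The character $\delta_{Q_y}^{1/2}\delta_{H_y}^{-1}$ is trivial on $\gamma$.
\item For $i\ge l$, the vector $a_i$ occurs no later in the flag than $b_l$, and strictly earlier if $i>l$. Hence $\Fh_y$ has only the weights $0$ and $1$. Also $\Fh+\Fq_y$ contains the whole weight $1$ space of $\Fg$, so $\CN_y=(\Fg/(\Fh+\Fq_y))^*$ has only weights $\ge0$.
\item Exactly one graded piece contains both an $a_i$ and a $b_l$. Let $\tau$ be the corresponding factor of $\pi_0$. The weight $1$ subgroup $H_y^+$ of $H_y$ acts on $\tau$ through a surjection onto $N$. On the other two factors $H_y^+$ acts trivially, and $\gamma$ acts by unitary characters.
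\end{itemize}
The group $H_y^+$ is abelian and normal in $H_y$, and $\omega\xi$ is trivial on it. By (C), $H_*(H_y^+,\pi_0)$ is the tensor product of $H_0(N,\tau)$ with the other two factors. Over $\BR$ the product is completed, and includes also the exterior algebra of the Lie algebra of $\ker(H_y^+\to N)$, which has weights $\ge0$. Now filter $\Sym^k\CN_y$ by weights. We find that $\gamma(c)$ acts on $H_*(H_y^+,\CM_{y,k})$ with finitely many exponents, all of absolute value $|c|^s$ with $s\ge\frac12$. Since $\gamma$ is central in $H_y/H_y^+$, the homology of $H_y$ vanishes.
\end{proof}

\begin{cor}\label{indcor}
Theorem \ref{main} holds when $\pi$ is induced from a tempered representation $\pi_0$ of $\GL_2(F)^3$. In particular it holds for $F=\BR$.
\end{cor}

\begin{proof}
By (A), $\pi_D$ is induced from $\pi_{0,D}$. Apply Proposition \ref{ind} and (B). Over $\BR$ only $\GL_1$ and $\GL_2$ have discrete series, so every tempered $\pi$ has this form.
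\end{proof}

\section{The twisted Jacquet module}

\textbf{From here to the end of Section \ref{proofmain}, $F$ is $p$-adic.} Let $\Fo$ be its ring of integers, $\varpi$ a uniformizer, and $q$ the order of the residue field. Conjugating by some $\diag(c,1,c^{-1})$, we may assume that $\psi$ has conductor $\Fo$. For a lattice $\Lambda$ in $A$ or $\Fg$, put $\Lambda^\perp=\{X:\tr(X\Lambda)\subset\Fo\}$.

In Sections 4 and 5, $A$ is either algebra, and $\pi$ is an irreducible tempered representation of $G$ with central character $\chi^2$ and inner product $\langle\,,\rangle$. After twisting by $\omega^{-1}$, the group $S=A^\times/F^\times$ acts on $\pi$ and on the space of coinvariants $V=\pi_{U,\xi}$. The number $m(\pi)$ is the dimension of the space of $S$-invariant forms on $V$.

\subsection{Compact open subgroups}
If $A=M_2(F)$, let $\sigma$ denote a vertex or an edge of the tree of $S$. Let $R_\sigma$ be the corresponding maximal or Iwahori order, and $K_\sigma\subset S$ the stabilizer of $\sigma$. If $A=D$ there is a single $\sigma$, with $R_\sigma$ the maximal order and $K_\sigma=S$. In all cases $R_\sigma\subset R_\sigma^\perp\subset\varpi^{-1}R_\sigma$. For a vertex of the tree, $R_\sigma^\perp=R_\sigma$. Put
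\[
L_\sigma=\Fu(R_\sigma)\oplus\bar\Fp(R_\sigma^\perp),\qquad\text{so that}\qquad L_\sigma^\perp=\Fp(R_\sigma)\oplus\bar\Fu(R_\sigma^\perp).
\]
For $n\ge3$ put
\[
t=\varpi^n,\qquad J_\sigma=1+tL_\sigma,\qquad U_\sigma=J_\sigma\cap U,\qquad \xi_n(g)=\psi(t^{-2}\tr fg).
\]
Then $J_\sigma=U_\sigma(J_\sigma\cap\bar P)$ is a compact open subgroup of $G$. For $Z,Z'\in L_\sigma$, each term of $\tr(fZZ')=\sum\tr(Z_{il}Z'_{l,i+1})$ has one factor in $R_\sigma$ and the other in $R_\sigma^\perp$. Hence $\xi_n$ is a character of $J_\sigma$. It is trivial on $J_\sigma\cap\bar P$. The orthogonal projection
\[
\Pi_\sigma=\Av_{j\in J_\sigma}\overline{\xi_n(j)}\,\pi(j)
\]
has finite rank, and $g\Pi_\sigma g^{-1}=\Pi_{g\sigma}$ for $g\in S$.

Let $s_n=\diag(t^{-2},1,t^2)$, and let $p(v)$ be the image of $\pi(s_n)v$ in $V$. The map $p:\pi\to V$ commutes with $S$, and $p(uv)=\xi_n(u)p(v)$ for $u\in U$. Define
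\[
V_\sigma=V_{\sigma,n}=p(\Pi_\sigma\pi)=p(\pi^{J_\sigma\cap\bar P}).
\]
The groups $s_n(J_\sigma\cap\bar P)s_n^{-1}$ decrease to $\{1\}$. So the finite-dimensional spaces $V_{\sigma,n}$ increase with $n$, and their union is $V$. If $y$ is an endpoint of an edge $e$, then $R_y^\perp\subset R_e^\perp$, and so $V_e\subset V_y$.

Given two vertices $y,z$ at distance $d$, we use a basis of $F^2$ in which
\begin{equation}\label{coord}
R_y=\begin{pmatrix}\Fo&\Fo\\ \Fo&\Fo\end{pmatrix},\qquad R_z=\begin{pmatrix}\Fo&\varpi^{-d}\Fo\\ \varpi^d\Fo&\Fo\end{pmatrix},
\end{equation}
and we regard $\Fg$ as the algebra of $2\times2$ matrices over $M_3(F)$.

\begin{lem}\label{support}
Suppose that $\sigma=\sigma'$, or that $\sigma$ and $\sigma'$ are vertices of the tree. If $u\in U$ and $\Pi_\sigma\pi(u)\Pi_{\sigma'}\ne0$, then $u\in U_\sigma U_{\sigma'}$.
\end{lem}

\begin{proof}
The hypothesis gives $\xi_n(j)=\xi_n(u^{-1}ju)$ for $j\in J_\sigma\cap uJ_{\sigma'}u^{-1}$. By duality, $f-ufu^{-1}\in t(L_\sigma^\perp+uL_{\sigma'}^\perp u^{-1})$. Writing $u=1+W$, we get
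\begin{equation}\label{inter}
fW-Wf\in t\,(L_\sigma^\perp u+uL_{\sigma'}^\perp).
\end{equation}

Suppose first that $\sigma=\sigma'$, and put $R=R_\sigma$. If $W\in\varpi^{-k}\Fu(R)$ with $k\ge0$, then \eqref{inter} and \eqref{triang} give $W\in t\varpi^{-1-k}\Fu(R)$. Iterating, we get $W\in\varpi\Fu(R)$. The right side of \eqref{inter} is then contained in $tL_\sigma^\perp$, while the left side lies in $\Fp$. So $fW-Wf\in t\Fp(R)$, and \eqref{triang} gives $u\in U_\sigma$.

Now let $\sigma=y$ and $\sigma'=z$ be as in \eqref{coord}. The lattice $R_yR_z$ spanned by products is an $(R_y,R_z)$-bimodule containing $1$. The same iteration therefore gives $u-1\in tM_3(R_yR_z)$. Taking adjoints in the hypothesis, we also get $u^{-1}-1\in tM_3(R_zR_y)$. Here
\[
R_yR_z=\begin{pmatrix}\Fo&\varpi^{-d}\Fo\\ \Fo&\varpi^{-d}\Fo\end{pmatrix},\qquad
R_zR_y=\begin{pmatrix}\varpi^{-d}\Fo&\varpi^{-d}\Fo\\ \Fo&\Fo\end{pmatrix}.
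\]
So the first block column of $u$ is that of an element of $U_y$. Multiplying $u$ on the left by $U_y$ preserves the hypothesis, so we may assume that this column is $\binom10$. The same is then true of $u^{-1}$, and the condition on the second column of $u^{-1}$ says that $u^{-1}\in U_z$.
\end{proof}

\subsection{The inner product}
\begin{prop}\label{inner}
The map $p$ is injective on $\Pi_\sigma\pi$, and $V$ has an $S$-invariant positive definite Hermitian form. If $A=M_2(F)$, this form has the following properties, where $\pr_\sigma$ is the orthogonal projection onto $V_\sigma$.
\begin{enumerate}
\item The matrix coefficients of $V$ are integrable on $S$.
\item If $y\ne z$ are vertices and $e$ is the first edge of the path from $y$ to $z$, then $\pr_y=\pr_e$ on $V_z$.
\end{enumerate}
\end{prop}

\begin{proof}
For $v,w\in\pi$ and a compact open subgroup $U'\subset U$, consider
\[
\int_{U'}\langle\pi(u)v,w\rangle\,\overline{\xi(u)}\,du.
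\]
This vanishes for large $U'$ if $v$ or $w$ has image $0$ in $V$. Any two elements of $V$ have representatives in $\pi(s_n)\Pi_\sigma\pi$ for some $n$. For such representatives the integrand has compact support on $U$, by Lemma \ref{support}. So the integral is always independent of $U'$ for $U'$ large, and it defines an $S$-invariant Hermitian form on $V$. For $\sigma,\sigma'$ as in Lemma \ref{support}, the lemma evaluates this form:
\begin{equation}\label{explicit}
\langle p(v),p(w)\rangle=C_n\vol(U_\sigma U_{\sigma'})\,\langle v,w\rangle\qquad(v\in\Pi_{\sigma'}\pi,\ w\in\Pi_\sigma\pi).
\end{equation}
Here $C_n>0$ is the Jacobian of conjugation by $s_n$. Taking $\sigma=\sigma'$ proves injectivity and positivity. For vertices $y,z$ at distance $d$, we have $[R_z:R_y\cap R_z]=q^d$, so $\vol(U_yU_z)=q^{3d}\vol(U_y)$.

(1) Fix a vertex $x$. Two given vectors of $V$ are $p(v)$ and $p(w)$ for some $n$ and some $v,w\in\Pi_x\pi$. Let $g\in S$ move $x$ a distance $d$. As an element of $\GL_6(F)$ modulo its center, $g$ has Cartan component $\diag(\varpi^d,\varpi^d,\varpi^d,1,1,1)$. By \eqref{explicit} and (G), there is $r$ such that
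\[
|\langle g\,p(v),p(w)\rangle|\ll q^{3d}\cdot q^{-9d/2}(1+d)^r=q^{-3d/2}(1+d)^r.
\]
There are only $O(q^d)$ vertices at distance $d$ from $x$, so the coefficient is integrable.

(2) Let $v\in\Pi_z\pi$. By \eqref{explicit}, $\pr_yp(v)=q^{3d}p(\Pi_yv)$. Since $V_e\subset V_y$, it suffices to show that $p(\Pi_yv)=p(\Pi_ev)$. In the coordinates \eqref{coord},
\[
R_e=\begin{pmatrix}\Fo&\Fo\\ \varpi\Fo&\Fo\end{pmatrix},\qquad R_e^\perp=\begin{pmatrix}\Fo&\varpi^{-1}\Fo\\ \Fo&\Fo\end{pmatrix}.
\]
For $\sigma=y$ or $e$, let $J_\sigma^-$ be the group of elements of $J_\sigma$ of the form $\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$. The character $\xi_n$ is trivial on it. The group $J_\sigma$ is the product of $J_\sigma^-$ and its block upper triangular subgroup, and the latter lies in $J_z$. So $\Pi_\sigma v$ is the average of $v$ over $J_\sigma^-$. Finally $J_y^-=(J_y^-\cap U)J_e^-$, and translation by $J_y^-\cap U$ does not change the image under $p$.
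\end{proof}

\section{The multiplicity formula}

Let $\Theta$ be a linear combination of characters of irreducible representations of $G$ with central character $\chi^2$. For $h\in K_\sigma$ put
\[
T_{\sigma,n}(\Theta,h)=\omega(h)^{-1}\Av_{j\in J_\sigma}\Theta(hj)\,\overline{\xi_n(j)}.
\]
By Proposition \ref{inner}, $T_{\sigma,n}(\Theta_\pi,h)$ is the trace of $h$ on $V_{\sigma,n}$. In the split case, fix a vertex $x$ and an edge $e$ containing it. Define
\[
m_n(\Theta)=\begin{cases}\displaystyle\Av_{h\in K_x}T_{x,n}(\Theta,h)-\Av_{h\in K_e}\sgn(h)\,T_{e,n}(\Theta,h)&\text{if }A=M_2(F),\\[2mm]
\displaystyle\Av_{h\in S}T_{\sigma,n}(\Theta,h)&\text{if }A=D.\end{cases}
\]

\subsection{The multiplicity as an Euler characteristic}
\begin{prop}\label{index}
We have $m(\pi)=\lim_{n\to\infty}m_n(\Theta_\pi)$ in $\mathbb Z_{\ge0}\cup\{\infty\}$.
\end{prop}

\begin{proof}
If $A=D$, then $S$ is compact and $m_n(\Theta_\pi)=\dim V_{\sigma,n}^S$, so the claim is clear. Let $A=M_2(F)$. Write $V_e^{\sgn}$ for the $\sgn$-eigenspace of $K_e$ in $V_e$. Then
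\[
m_n(\Theta_\pi)=\dim V_x^{K_x}-\dim V_e^{\sgn}.
\]
Let $B_n$ be the space of $w\in V_x^{K_x}$ that are orthogonal to $V_e^{\sgn}$.

We first show that $\dim B_n=m_n(\Theta_\pi)$. It is enough to show that averaging over $K_x$ is injective on $V_e^{\sgn}$. Let $v$ be in the kernel, and orient $e$ away from $x$. The function $ge\mapsto\langle gv,v\rangle$ on oriented edges changes sign when an edge is reversed. Its sum over the edges leaving any vertex is zero. So for every $d$, its value $\langle v,v\rangle$ at $e$ is the sum of its values at the $q^d$ outward edges lying $d$ steps beyond $e$. These sums tend to $0$ by Proposition \ref{inner}(1). Hence $v=0$.

The restriction to $V_x$ of an $S$-invariant form on $V$ is $\langle\cdot,w\rangle$ for some $w\in B_n$. We show that every $w\in B_n$ arises in this way. The vector $\pr_ew$ is fixed by $K_x\cap K_e=\ker(\sgn)$ and is orthogonal to $V_e^{\sgn}$, so it is fixed by $K_e$. We may therefore put $w_{gx}=gw$ and $w_{ge}=g\pr_ew$ for $g\in S$. Then $w_{e'}=\pr_{e'}w_y$ whenever $y$ is an endpoint of an edge $e'$. Define
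\[
\ell(v)=\sum_{\text{vertices }y}\langle v,w_y\rangle-\sum_{\text{edges }e'}\langle v,w_{e'}\rangle\qquad(v\in V).
\]
Both sums converge absolutely by Proposition \ref{inner}(1), and $\ell$ is $S$-invariant. Match each vertex $y\ne x$ with the first edge $e'$ of the path from $y$ to $x$. This is a bijection onto the set of edges. For $v\in V_x$, Proposition \ref{inner}(2) gives
\[
\langle v,w_y\rangle=\langle\pr_yv,w_y\rangle=\langle\pr_{e'}v,w_y\rangle=\langle v,w_{e'}\rangle .
\]
So all terms cancel except one, and $\ell(v)=\langle v,w\rangle$.

Thus the restrictions to $V_{x,n}$ of the invariant forms on $V$ make up a space of dimension $m_n(\Theta_\pi)$. The spaces $V_{x,n}$ increase to $V$, and the proposition follows.
\end{proof}

\subsection{Traces at regular elements}
Let $h\in A^\times$ be regular semisimple, so that $E=F[h]$ is an \'etale quadratic algebra. Write $\Fg=\Fg_+\oplus\Fg_-$, where $\Fg_+=M_3(E)$ is the centralizer of $h$ and $\Fg_-$ is its orthogonal complement. We use the same subscripts for subspaces of $\Fg$ and for components of vectors. On $\Fg_-$ we have $Y^h=(\bar h/h)Y$. Put $\Delta(h)=|N_{E/F}(1-\bar h/h)|^3$.

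The following limit is the calculation of Rodier \cite{Rod75}.

\begin{lem}\label{rodier}
There is a number $c_\Theta(h)$ such that, for all $\varphi\in C_c^\infty(\Fg_+)$,
\[
\lim_{n\to\infty}\int_{\Fg_+}\Theta(h\exp tX)\,\psi(-t^{-1}\tr fX)\,\varphi(X)\,dX
=c_\Theta(h)\int_{\Fu_+}\int_{\bar\Fp_+}\varphi(X)\,\psi\big(\tr([f,W]X)\big)\,dX\,dW .
\]
The measure on $\Fg_+$ is the product of those on $\Fu_+$ and $\bar\Fp_+$. The number $c_\Theta(h)$ depends only, and linearly, on the germ at $h$ of the restriction of $\Theta$ to $\GL_3(E)$.
\end{lem}

\begin{proof}
By (E) and the homogeneity of $\mu_\CO$, for large $n$ the integral on the left equals
\[
\sum_\CO c_\CO\,|t|^{-\dim\CO}\int_\CO\hat\varphi\big(t^{-1}(X-f)\big)\,d\mu_\CO(X).
\]
The element $f$ is regular nilpotent in $\Fg_+$, so only its orbit contributes for large $n$. That term tends to a constant times the integral of $\hat\varphi$ over the tangent space $[f,\Fg_+]$. By Fourier inversion, this is a constant times the integral of $\varphi$ over the centralizer of $f$ in $\Fg_+$. That centralizer is the annihilator of $[f,\Fu_+]$ in $\bar\Fp_+$. So the double integral on the right is a nonzero multiple of the same integral.
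\end{proof}

\begin{prop}\label{regular}
For regular semisimple $h\in K_\sigma$,
\[
\lim_{n\to\infty}T_{\sigma,n}(\Theta,h)=\omega(h)^{-1}\Delta(h)\,c_\Theta(h).
\]
The convergence is locally uniform in $h$, and the limit is locally constant.
\end{prop}

\begin{proof}
Write $R=R_\sigma$ and $L=L_\sigma$. For small $X\in\Fg_+$ and $Y\in\Fg_-$, define $Z$ by
\[
h(1+Z)=(1+Y)^{-1}h\exp(X)(1+Y).
\]
The differential of $X+Y\mapsto Z$ at $0$ is the invertible map $\kappa(X+Y)=X+Y-Y^h$. So for large $n$ this map sends $t\kappa^{-1}L$ bijectively onto $tL$, multiplying the measure by a constant. Expand $1+Z=(1+Y^h)^{-1}\exp(X)(1+Y)$. The terms in $\Fg_-$ are orthogonal to $f$, so up to terms of order three
\[
\tr fZ=\tr fX+\tfrac12\tr fX^2-\tr\big(fY^h(Y-Y^h)\big).
\]
Since $\Theta$ is invariant, for large $n$ the number $\omega(h)T_{\sigma,n}(\Theta,h)$ is the integral on the left side of Lemma \ref{rodier}, with
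\[
\varphi(X)=\frac{\psi(-\frac12\tr fX^2)}{\vol(\kappa^{-1}L)}\int_{\Fg_-}1_L\big(\kappa(X+Y)\big)\,\psi\big(\tr fY^h(Y-Y^h)\big)\,dY.
\]

We evaluate the right side of that lemma, calling its outer variable $W_+$. For $X\in\bar\Fp_+$ we have $\tr fX^2=0$. Write $Y=W_-+Y'$ with $W_-\in\Fu_-$ and $Y'\in\bar\Fp_-$, and put
\[
W=W_++W_-\in\Fu,\qquad Z'=\kappa(X+Y')\in\bar\Fp .
\]
Only the cross terms between $W_-$ and $Y'$ contribute to $\tr fY^h(Y-Y^h)$. Using $\tr(fY'^hW_-^h)=\tr(fY'W_-)$, we find that the total phase is
\[
\tr([f,W_+]X)+\tr\big((fW_-^h-W_-f)(Y'-Y'^h)\big)=\tr\big((fW^h-Wf)Z'\big).
\]
The condition $\kappa(X+Y)\in L$ says that $W-W^h\in\Fu(R)$ and $Z'\in\bar\Fp(R^\perp)$. The integral over $(X,Y')$ is therefore zero unless $fW^h-Wf\in\Fp(R)$. By \eqref{triang}, this means $W\in\Fu(R)$. In that case the condition on $W-W^h$ is automatic, and the integral is $\vol(\kappa^{-1}\bar\Fp(R^\perp))$. Hence
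\[
\lim_{n\to\infty}\omega(h)T_{\sigma,n}(\Theta,h)=c_\Theta(h)\,\frac{\vol\Fu(R)}{\vol\kappa^{-1}\Fu(R)}=c_\Theta(h)\,\Delta(h).
\]

For uniformity, note that $T_{\sigma,n}$ is a class function on $K_\sigma$. Every element near $h$ is $K_\sigma$-conjugate to some $h'\in E^\times$ near $h$. For such $h'$ the change of variables is valid for the same range of $n$, and $\varphi$ is unchanged. Moreover $\Theta(h'\exp X)=\Theta(h\exp X)$ for $X$ in a fixed neighborhood of $0$, by (E) and the invariance of $\hat\mu_\CO$ under central translations. So $T_{\sigma,n}(\Theta,\cdot)$ is constant on a fixed neighborhood of $h$ for all large $n$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{eps}}

\subsection{The proof of Theorem \ref{main}}\label{proofmain}
By Corollary \ref{indcor}, only the $p$-adic case remains. Let $\pi$ be as in the theorem.

For $i=0,1,2,3$, let $\pi^i$ be induced from $\chi\tau_1\otimes\tau_2\otimes\tau_3$, where $i$ of the $\tau_j$ are the Steinberg representation and the others are the principal series $1\times1$. These representations are tempered with central character $\chi^2$, and Corollary \ref{indcor} applies to them. Denote the germ of $\Theta_{I_\lambda}$ at $1$ by the monomial $\prod x_{\lambda_j}$. The germ of $\Theta_{\pi^i}$ is then $(x_1^2-x_2)^ix_1^{6-2i}$. These four germs span the same space as the monomials with $\lambda_1\le2$. By (F), there are numbers $\alpha_i$ and $\beta_\lambda$ such that
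\begin{equation}\label{germ}
\Theta:=\Theta_\pi-\sum_i\alpha_i\Theta_{\pi^i}\quad\text{equals}\quad\sum_{\lambda_1\ge3}\beta_\lambda\Theta_{I_\lambda}\quad\text{near }1.
\end{equation}
Comparing the coefficients of $x_1^6$ gives $\sum\alpha_i=1$. Put $\Theta_D=\Theta_{\pi_D}-\sum\alpha_i\Theta_{\pi_D^i}$. By Proposition \ref{index} and Corollary \ref{indcor}, the theorem is equivalent to
\begin{equation}\label{goal}
\lim_{n\to\infty}\big(m_n(\Theta)+m_n(\Theta_D)\big)=0.
\end{equation}

For either algebra $A$, and an integer $r$, let
\[
\Omega=\{h\in S:\ \tr(h)^2/\Nrd(h)\in4+\varpi^r\Fo\}.
\]
This set is open, closed and invariant, and its complement consists of regular semisimple elements. The next lemma shows that $\Omega$ contributes nothing to \eqref{goal}.

\begin{lem}\label{identity}
Let $r$ be large, and fix $\sigma$. For all large $n$, the function $T_{\sigma,n}(\Theta,\cdot)$, or $T_{\sigma,n}(\Theta_D,\cdot)$ when $A=D$, vanishes on $K_\sigma\cap\Omega$.
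\end{lem}

\begin{proof}
If the characteristic polynomial of a regular semisimple $g\in\GL_6(F)$ is close enough to $(X-1)^6$, then $g$ has a conjugate close to $1$. Indeed, $g-1$ is conjugate to a companion matrix, which can be made small by diagonal conjugation. So \eqref{germ} holds for all such $g$. By (A) and the formula for induced characters, on the matching elements of $\GL_3(D)$ we have
\[
\Theta_D=-\beta_{(6)}-\beta_{(4,2)}\Theta_{I'},
\]
where $I'$ is induced from the trivial representation of $\GL_2(D)\times D^\times$.

Represent each $h\in K_\sigma\cap\Omega$ by an element of trace $2$. These representatives form a compact set. For $r$ and then $n$ large, the expansions above are therefore valid on $hJ_\sigma$. So it suffices to show that $\Pi_\sigma$ kills $\Ind_Q^G1$ for large $n$, whenever the parabolic subgroup $Q$ has a block of size at least $3$ over $\bar F$.

If it does not, then by Mackey's formula $\xi_n$ is trivial on $J_\sigma\cap Q'$ for some conjugate $Q'$ of $Q$. By duality, $f+tL_\sigma^\perp$ meets the nilradical of the Lie algebra of $Q'$. As $6\times6$ matrices over $\bar F$, the elements of this nilradical have rank at most $3$. But $f$ has rank $4$, so all matrices near $f$ have rank at least $4$. This is a contradiction for large $n$.
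\end{proof}

Fix such an $r$. Let $\Phi$ be the class function on $\mathrm{PGL}_2(F)$ that is $0$ on $\Omega$ and $\omega^{-1}\Delta c_\Theta$ elsewhere. Define $\Phi_D$ on $D^\times/F^\times$ in the same way from $\Theta_D$. The sets $K_\sigma\setminus\Omega$ are compact, so Lemma \ref{identity} and Proposition \ref{regular} give
\[
\lim_{n\to\infty}m_n(\Theta)=\Av_{K_x}\Phi-\Av_{K_e}(\sgn\cdot\Phi),\qquad
\lim_{n\to\infty}m_n(\Theta_D)=\Av_{D^\times/F^\times}\Phi_D .
\]
Let $E$ be a quadratic extension of $F$, embedded in both $M_2(F)$ and $D$. By (A), $\Theta$ and $\Theta_D$ have opposite restrictions to $\GL_3(E)$. Hence $\Phi=-\Phi_D$ on $E^\times/F^\times$, by Lemma \ref{rodier}. By (H), the two limits are opposite. This proves \eqref{goal}, and with it Theorem \ref{main}.\qed

\subsection{The proof of Theorem \ref{eps}}
The field $F$ may again be $\BR$. The calculation of root numbers is that of \cite[Sections 6.2 and 8.3]{Wan16}. Recall that $\epsilon(\frac12,\rho\oplus\rho^\vee)=\det\rho(-1)$, which is $1$ if $\det\rho$ is the square of a character. We have $\det\phi=\chi^2$, and the hypothesis leaves two cases.

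Suppose that $\phi=\phi_1\oplus\phi_2\oplus\phi_3$ with each $\phi_i$ of dimension $2$. Then
\[
\wedge^3\phi\otimes\chi^{-1}=(\phi_1\otimes\phi_2\otimes\phi_3\otimes\chi^{-1})\oplus\rho\oplus\rho^\vee,\qquad
\rho=\bigoplus_{i\in\mathbb Z/3}\phi_i\otimes\det\phi_{i+1}\otimes\chi^{-1},
\]
and $\det\rho$ is a square. The claim follows from Proposition \ref{ind} and (B).

Otherwise $\phi=\phi_1\oplus\phi_2$ with dimensions $(5,1)$ or $(3,3)$. Then $\pi_D=0$, so $m(\pi)=1$ by Theorem \ref{main}. On the other hand $\wedge^3\phi\otimes\chi^{-1}=\rho\oplus\rho^\vee$, where $\rho=\big(\wedge^3\phi_2\oplus(\wedge^2\phi_1\otimes\phi_2)\big)\otimes\chi^{-1}$. Its determinant is $(\det\phi_1)^4\phi_2^{10}\chi^{-10}$ or $(\det\phi_1)^6(\det\phi_2)^4\chi^{-10}$ respectively. Both are squares, so the root number is $1$.\qed

\begin{thebibliography}{Wang26}

\bibitem[B15]{B15} R. Beuzart-Plessis, {\it A local trace formula for the Gan-Gross-Prasad conjecture for unitary groups: the archimedean case.} Ast\'erisque 418 (2020).

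\bibitem[BKV16]{BKV16} R. Bezrukavnikov, D. Kazhdan, Y. Varshavsky, {\it On the depth $r$ Bernstein projector.} Selecta Math. 22 (2016), 2271--2311.

\bibitem[CF23]{CF23} L. Cai, Y. Fan, {\it Higher Ext-groups in the triple product case.} arXiv:2303.05766.

\bibitem[Ch23]{Ch23} R. Chen, {\it Ext-analogues of Gan-Gross-Prasad models vanish for tempered representations.} arXiv:2303.12619.

\bibitem[CS21]{CS21} Y. Chen, B. Sun, {\it Schwartz homologies of representations of almost linear Nash groups.} J. Funct. Anal. 280 (2021); arXiv:1901.00730.

\bibitem[DKV84]{DKV84} P. Deligne, D. Kazhdan, M.-F. Vign\'eras, {\it Repr\'esentations des alg\`ebres centrales simples $p$-adiques.} In Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 33--117.

\bibitem[GR00]{GR00} D. Ginzburg, S. Rallis, {\it The exterior cube $L$-function for $\GL(6)$.} Compositio Math. 123 (2000), 243--272.

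\bibitem[HC99]{HC99} Harish-Chandra, {\it Admissible invariant distributions on reductive $p$-adic groups.} University Lecture Series 16, Amer. Math. Soc., 1999.

\bibitem[HT98]{HT98} H. Hecht, J. Taylor, {\it A remark on Casselman's comparison theorem.} In Geometry and representation theory of real and $p$-adic groups, Progr. Math. 158, 1998, 139--146.

\bibitem[HV23]{HV23} G. Henniart, M.-F. Vign\'eras, {\it Representations of $\GL_n(D)$ near the identity.} arXiv:2305.06581.

\bibitem[H74]{H74} R. Howe, {\it The Fourier transform and germs of characters (case of $\GL_n$ over a $p$-adic field).} Math. Ann. 208 (1974), 305--322.

\bibitem[J08]{J08} D. Jiang, {\it Residues of Eisenstein series and related problems.} In Eisenstein series and applications, Progr. Math. 258, 2008, 187--204.

\bibitem[JLX23]{JLX23} D. Jiang, Z. Li, G. Xi, {\it The uniqueness of the Ginzburg-Rallis model: the non-archimedean case.} arXiv:2305.19281.

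\bibitem[JSZ11]{JSZ11} D. Jiang, B. Sun, C.-B. Zhu, {\it Uniqueness of Ginzburg-Rallis models: the archimedean case.} Trans. Amer. Math. Soc. 363 (2011), 2763--2802.

\bibitem[K88]{K88} R. Kottwitz, {\it Tamagawa numbers.} Ann. of Math. 127 (1988), 629--646.

\bibitem[L01]{L01} H. Y. Loke, {\it Trilinear forms of $\mathfrak{gl}_2$.} Pacific J. Math. 197 (2001), 119--144.

\bibitem[MS10]{MS10} R. Meyer, M. Solleveld, {\it Resolutions for representations of reductive $p$-adic groups via their buildings.} J. Reine Angew. Math. 647 (2010), 115--150.

\bibitem[MW87]{MW87} C. M\oe glin, J.-L. Waldspurger, {\it Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques.} Math. Z. 196 (1987), 427--452.

\bibitem[N06]{N06} C. Nien, {\it Models of representations of general linear groups over $p$-adic fields.} Thesis, University of Minnesota, 2006.

\bibitem[P90]{P90} D. Prasad, {\it Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors.} Compositio Math. 75 (1990), 1--46.

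\bibitem[P07]{P07} D. Prasad, {\it Relating invariant linear form and local epsilon factors via global methods.} Duke Math. J. 138 (2007), 233--261.

\bibitem[P18]{P18} D. Prasad, {\it Ext-analogues of branching laws.} Proc. ICM 2018, vol. II, 1367--1392.

\bibitem[Rod75]{Rod75} F. Rodier, {\it Mod\`ele de Whittaker et caract\`eres de repr\'esentations.} Lecture Notes in Math. 466, Springer, 1975, 151--171.

\bibitem[SS97]{SS97} P. Schneider, U. Stuhler, {\it Representation theory and sheaves on the Bruhat-Tits building.} Publ. Math. IH\'ES 85 (1997), 97--191.

\bibitem[ST22]{ST22} M. Suzuki, H. Tamori, {\it Epsilon dichotomy for linear models: the Archimedean case.} arXiv:2207.00743.

\bibitem[W03]{W03} J.-L. Waldspurger, {\it La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra).} J. Inst. Math. Jussieu 2 (2003), 235--333.

\bibitem[W10]{W10} J.-L. Waldspurger, {\it Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross-Prasad.} Compos. Math. 146 (2010), 1180--1290.

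\bibitem[W12]{W12} J.-L. Waldspurger, {\it Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross-Prasad, 2e partie.} Ast\'erisque 346 (2012), 171--312.

\bibitem[Wan15]{Wan15} C. Wan, {\it A local relative trace formula for the Ginzburg-Rallis model: the geometric side.} Mem. Amer. Math. Soc. 261 (2019); arXiv:1608.03837.

\bibitem[Wan16]{Wan16} C. Wan, {\it Multiplicity one theorem for the Ginzburg-Rallis model: the tempered case.} Trans. Amer. Math. Soc. 371 (2019); arXiv:1608.03840.

\bibitem[Wang26]{Wang26} X. Wang, {\it On the trilinear and Ginzburg-Rallis models.} arXiv:2606.31402.

\end{thebibliography}
\end{document}
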